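# Metastability in the anisotropic Ising model in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nucleation for the Ising model in a finite box of $\mathbb Z^d$, $d\ge3$, with couplings $U_1\ge\dots\ge U_d>0$ along the axes and a small field $h>0$, under Glauber dynamics at vanishing temperature. We identify the metastable state and estimate the transition time in probability, mean and law. For all couplings we compute the energy barrier to second order in $h$. The second term depends on the rationality of the ratios of $U_2,\dots,U_d$. For $U_1>U_2$, away from an explicit resonant set of parameters, we also find the shape of the critical droplet and give an exact formula for the barrier in terms of $(d-1)$-dimensional barriers. The critical droplet is the Wulff box shortened along the axis of the strongest coupling, by an explicit factor between $1/2$ and $1$. For $d=3$ its sides are asymptotically $(U_1+U_2,\,2U_2,\,2U_3)/h$. The estimates on the transition time and the expansion of the barrier also hold for Kawasaki dynamics with open boundary.

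*AMS subject classifications.* 60J10; 60K35; 82C20; 82C26.

*Key words and phrases.* Anisotropic Ising model, metastability, critical droplet, Wulff shape.

## 1 Introduction

A ferromagnet prepared in the minus phase and placed in a weak positive field keeps its magnetization for a long time. It reaches equilibrium only after a fluctuation has produced a large enough droplet of pluses. One would like to know how long this takes, which droplet triggers the transition, and along which trajectories that droplet forms. We address the first two questions when the coupling depends on the direction of the bond and the dimension is at least three. The volume and the field are fixed while the inverse temperature $\beta$ tends to infinity. The resulting barrier $\Gamma$ is then analyzed for small $h$.

There are five main results. Theorem 2.1 identifies the metastable state and shows that the transition time has order $e^{\beta\Gamma}$. Theorem 2.2 gives two terms of the expansion of $\Gamma$. Theorem 2.3 describes a gate, that is, a set of configurations of energy exactly $\Gamma$ that every optimal path visits. Theorem 2.4 gives an exact formula for $\Gamma$ and exhibits subcritical and supercritical boxes. Theorem 2.5 concerns Kawasaki dynamics.

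Classical nucleation theory predicts a critical droplet of *Wulff shape*, which here is the box with sides $(d-1)U_i/h$. This box gives the leading term of $\Gamma$. However, its energy does not change when one side is varied and the others are kept fixed. The macroscopic shape of the critical droplet is therefore decided by lower-order terms, which come from nucleating single layers. We show that these terms select a box that is not of Wulff shape.

### 1.1 Comparison with the planar anisotropic models

For $d=2$, Kotecký and Olivieri [13] proved that the critical droplet is nearly a square of side $l^*=\lceil U_2/h\rceil$, and Bashiri [3] computed the prefactor of the mean transition time. The planar barrier is
$$U_1U_2/h+U_2+\theta(U_1-U_2)+O(h),\qquad \theta=l^*-U_2/h.$$
One might expect a cube in higher dimension, but we find that all sides except one keep their Wulff length. Moreover, the remaining side is always longer than half its Wulff length, whereas in the plane the ratio $U_2/U_1$ can be arbitrarily small.

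The planar lattice gas with Kawasaki dynamics was treated by Nardi, Olivieri and Scoppola [17] for weak anisotropy, and by Baldassarri and Nardi [1, 2] for strong anisotropy. Our strategy comes from [1]. There, minimizing the energy at fixed size does not give the barrier. Following [15, Section 4.2], the authors instead define a set $\mathcal B$ through the projections of the droplet, and examine the moves that leave $\mathcal B$ by tracking which lines become active.

For $d\ge3$ a single site does not commit the system to a new layer. We therefore count a layer only when it exceeds the critical size of a lower-dimensional problem. The moves out of $\mathcal B$ then become nucleation events on the faces of a box.

### 1.2 State of the art

The pathwise approach goes back to [8], and we use the formulation of [15]. For the potential-theoretic approach see [6], and for a survey of Ising models see [12].

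Isotropic Glauber dynamics was analyzed in [19] for $d=2$, in [4] for $d=3$, and in [18, 9] for general $d$. Isotropic Kawasaki dynamics for $d=3$ was analyzed in [11, 7]. In the isotropic case there is a nested sequence of isoperimetric minimizers, and it provides an optimal path. This tool is not available under anisotropy. To our knowledge, the anisotropic barrier and critical droplet had been determined only in the plane. The regime of fixed temperature and vanishing field [20] is different and is not considered here.

We also use two standard devices: compression, as in [5, 4], and submodularity of the energy, as in [6, Chapter 17] and [16].

### 1.3 Outline of the paper

Section 2 contains the model and the results. Section 3 constructs the reference path, defines $\mathcal B$, and deduces Theorems 2.1–2.4 from Theorem 3.6 on the exit from $\mathcal B$. That theorem is proved in Section 4. Section 5 proves the recurrence property and Theorem 2.5. The Appendix contains computations on boxes.

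## 2 Model and results

### 2.1 Definition of the model

Fix $d\ge3$ and $U_1\ge\dots\ge U_d>0$. Put
$$n=d-1,\qquad \rho=U_2/U_1,\qquad \varepsilon_i=h/U_i,\qquad [k]=\{1,\dots,k\}.$$
We consider spins $\pm1$ in $\Lambda=[L]^d$ with minus boundary condition. A bond $xy$ in direction $i$ has energy $-\frac14U_i\sigma_x\sigma_y$, and a site has energy $-\frac h2\sigma_x$. A configuration is identified with its set $A\subset\Lambda$ of pluses. Up to a constant, its energy is
$$H(A)=\sum_{i=1}^dU_i\,r_i(A)-h|A|,\tag{2.1}$$
where $2r_i(A)$ is the number of bonds in direction $i$ between $A$ and $\mathbb Z^d\setminus A$. This is also the energy of a lattice gas with binding energies $-U_i$ and activity parameter $\Delta=\sum_iU_i-h$.

### 2.2 Glauber and Kawasaki dynamics

*Glauber dynamics* proposes to flip a uniformly chosen site of $\Lambda$. The proposal $A\to A'$ is accepted with probability $e^{-\beta[H(A')-H(A)]_+}$.

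*Kawasaki dynamics* acts on subsets of $\Lambda^+=\{0,\dots,L+1\}^d$, with energy $H(A\cap\Lambda)+\Delta|A\setminus\Lambda|$. It proposes, uniformly, either an exchange along a bond of $\Lambda^+$ or a flip at a site of $\Lambda^+\setminus\Lambda$. The acceptance rule is the same. Except in Theorem 2.5 and its proof, we work with Glauber dynamics.

### 2.3 Definitions and notations

#### 2.3.1 Model-independent definitions and notations

A *path* is a sequence of configurations in which consecutive terms are equal or joined by an allowed transition. We write $\tau$ for first hitting times.

- The *communication height* $\Phi(A,A')$ is the minimum, over paths from $A$ to $A'$, of the largest energy on the path. We set $\Gamma=\Phi(\emptyset,\Lambda)$. A path from $\emptyset$ to $\Lambda$ attaining $\Gamma$ is *optimal*.
- The *stability level* of $A$ is $V_A=\min\{\Phi(A,A'):H(A')<H(A)\}-H(A)$.
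- The *stable* states are the minimizers of $H$. The *metastable* states maximize $V_A$ among the other states.
- A *gate* is a set of configurations of energy $\Gamma$, each lying on some optimal path, that meets every optimal path.

#### 2.3.2 Model-dependent definitions and notations

**Rescaled energy.** Replace each site by a cell with sides $\varepsilon_i$. For $I\subset[d]$ and finite $X\subset\mathbb Z^I$, let
$$\mu(X)=|X|\prod_{i\in I}\varepsilon_i,\qquad E(X)=\sum_{i\in I}\mu(\pi_iX)-\mu(X),$$
where $\pi_i$ deletes coordinate $i$.

A set $X\subset\mathbb N^I$, where $\mathbb N=\{1,2,\dots\}$, is a *down-set* if $x\in X$ implies $x'\in X$ for all $x'\le x$ in $\mathbb N^I$. With $N=U_1\cdots U_d\,h^{-n}$ we have $H(A)\ge N E(A)$, with equality for down-sets. We write $\bar\Gamma=\Gamma/N$.

**Boxes.** The box $B(l)=\prod_i[l_i]$ has *sides* $y_i=\varepsilon_il_i$ and energy $\mu(B)(\sum_i1/y_i-1)$. Direction 1 is called *vertical* and the others *lateral*. The side $y_1$ is the *height*, and $\pi_1B$ is the *base*. The Wulff box has all sides equal to $n$ and energy $n^n$.

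For an $n$-dimensional box $F$, let $G(F)$ be the minimum of $\max E$ over paths of down-sets of $F$ from $\emptyset$ to $F$.

A pair $(B,j)$ with $j\ge2$ is *admissible* if the sides of the box $B$ are at most $d$ and $E(\pi_1B)<0<E(\pi_jB)$. For such a pair put
$$K(B,j)=\max\Big\{E(B)+\varepsilon_j\big(G(\pi_jB)-E(\pi_jB)\big),\ \ E(B)+\varepsilon_1G(\pi_1B)\Big\}.\tag{2.2}$$

**Face functions.** Let $\gamma=(n-1)^{n-1}$ and
$$\psi_y(\sigma)=\sigma^{n-1}+y\,\sigma^{n-2}(n-1-\sigma).$$
This is the energy of an $n$-dimensional box with sides $y,\sigma,\dots,\sigma$. For $n/2<y\le n$ put
$$s(y)=\max\Big\{n-1,\frac{(n-2)y}{y-1}\Big\},\qquad g(y)=\psi_y(s(y)),$$
$$\varphi(y)=\psi_y(n)=n^{n-2}(n-y),\qquad D(y)=g(y)-\varphi(y).$$
Then $s(y)<n$. The function $\psi_y$ increases on $[n-1,s(y)]$ and strictly decreases afterwards. Thus $g\ge\gamma$, with equality for $y\ge n-1$.

We have $g'=-s^{n-2}(s-n+1)>-n^{n-2}$, so $D$ increases strictly from $0$ to $\gamma$. Define $y^*\in(n/2,n]$ by
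$$D(y^*)=\rho\gamma.\tag{2.3}$$
For $\theta\ge0$ put
$$M_\theta(y)=D(y)+\theta\varphi(y),\qquad \kappa(\theta)=\min_{y^*\le y\le n}M_\theta(y).$$
The derivative $g'$ is strictly increasing on $(n/2,n-1]$ and zero afterwards. Hence for $\theta<1$ the minimizer $\hat y(\theta)$ is unique, continuous in $\theta$, and at most $\max\{y^*,n-1\}$. Also $\hat y(0)=y^*$ and $\kappa(0)=\rho\gamma$.

**The arithmetic parameter.** Let
$$\theta(h)=\min\Big\{\sum_{j=2}^d\frac{U_2}{U_j}\,l_j-\frac{n^2U_2}{h}\ :\ l_2,\dots,l_d\in\mathbb N,\ \ \sum_{j=2}^d\frac{U_j}{l_j}<h\Big\}.\tag{2.4}$$
The Appendix shows that $\theta(h)>0$ and proves the following dichotomy.

- If some $U_2/U_j$ with $j\ge3$ is irrational, then $\theta(h)\to0$ as $h\to0$.
- Otherwise let $p$ be the least common denominator of these ratios, and let $x=pn^2U_2/h$. Then $\theta(h)\le1/p+O(h)$, and $\theta(h)=(\lceil x\rceil-x)/p$ whenever $\lceil x\rceil-x\ge Ch$.

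**Conventions.** We always take $L$ so large that $\varepsilon_1L\ge d+2$ and $E([L]\times R)<0$ for each of the finitely many bases $R$ with sides at most $d$ and $E(R)<0$. Constants $c,C>0$ do not depend on $h$ or $L$. The symbols $O$ and $o$ refer to $h\to0$ and are uniform in $L$ and in the configurations. We often write $\theta$ for $\theta(h)$.

### 2.4 Main results

**Theorem 2.1.** *For small $h$, the only stable state is $\Lambda$, the only metastable state is $\emptyset$, and $V_\emptyset=\Gamma$. For the process started at $\emptyset$, as $\beta\to\infty$,*
$$\beta^{-1}\log\tau_\Lambda\to\Gamma\ \text{ in probability},\qquad \beta^{-1}\log\mathbb E\tau_\Lambda\to\Gamma,$$
*and $\tau_\Lambda/\mathbb E\tau_\Lambda$ converges in law to an exponential variable of mean one.*

**Theorem 2.2.** *For all $d\ge3$ and all couplings,*
$$\Gamma=(d-1)^{d-1}\frac{U_1U_2\cdots U_d}{h^{d-1}}+\big(\kappa(\theta(h))+o(1)\big)\frac{U_1U_3\cdots U_d}{h^{d-2}}.\tag{2.5}$$

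In the irrational case the second term is asymptotic to $(d-2)^{d-2}U_2\cdots U_d/h^{d-2}$. In the rational case with $U_1>U_2$, its coefficient oscillates and has no limit.

Define the *critical box*
$$Q^*=\big[\lfloor\hat y(\theta)\,U_1/h\rfloor\big]\times\prod_{j=2}^d\big[\lfloor nU_j/h\rfloor\big].$$
Let $\mathcal P_\xi$ be the set of configurations $A$ of energy $\Gamma$ that lie on an optimal path and satisfy $\mu(A\triangle(x+Q^*))\le\xi$ for some $x\in\mathbb Z^d$.

**Theorem 2.3.** *Let $U_1>U_2$, $\bar\theta<1$ and $\xi>0$. For all small $h$ with $\theta(h)\le\bar\theta$, the set $\mathcal P_\xi$ is a gate, and $\mathbb P_\emptyset(\tau_{\mathcal P_\xi}>\tau_\Lambda)$ is exponentially small in $\beta$.*

**Theorem 2.4.** *Under the hypotheses of Theorem 2.3,*
$$\Gamma=N\min\{K(B,j):(B,j)\text{ admissible}\}.$$
*There is a minimizer with $\mu(B\triangle Q^*)\le\xi$ and the following properties.*

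1. *Every box $B'$ obtained by shortening $B$ in direction $j$ satisfies $\Phi(B',\emptyset)<\Gamma$.*
2. *Every box $B'\subset\Lambda$ obtained by lengthening $B$ in direction 1 satisfies $\Phi(B',\Lambda)<\Gamma$.*

*Moreover, every gate meets $\mathcal P_\xi$.*

In particular, the configurations close to the Wulff box contain no gate, and the boxes in item 2 include one that has asymptotically the Wulff shape.

For a suitable $\bar\theta$, the condition $\theta(h)\le\bar\theta$ holds for all small $h$, unless $U_2/U_3,\dots,U_2/U_d$ are all integers. In that case it holds when $n^2U_2/h$ stays away from the integers. We make no claim on the shape at these resonances or for $U_1=U_2$. We also do not claim that the gate is minimal.

**Theorem 2.5.** *Theorems 2.1 and 2.2 hold for Kawasaki dynamics, with $\Gamma$ replaced by the communication height $\Gamma^K$ of that dynamics. Moreover, $|\Gamma^K-\Gamma|\le6\sum_iU_i$.*

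**Remark 2.6.** For $d=3$ we have $g=1$, $\varphi(y)=2-y$ and $\hat y=y^*=1+\rho$. So $Q^*$ has side lengths $(U_1+U_2,2U_2,2U_3)/h$ up to rounding, and
$$\Gamma=\frac{4U_1U_2U_3}{h^2}+\frac{U_3}{h}\big(U_2+\theta(h)(U_1-U_2)+o(1)\big).$$
For $d=4$, equation (2.3) gives $y^*=(5+4\rho)/3$ if $\rho\ge1/4$, and $(2y^*-3)^2=4\rho(y^*-1)$ otherwise.

### 2.5 Heuristic discussion

This subsection is not used in the proofs. A box gains energy by growing vertically exactly when its base has negative energy. Near the Wulff base, the cheapest such box of height $y$ has energy about $n^n+\varepsilon_2\theta\varphi(y)$, which decreases with $y$.

Two saddles surround this box. The next horizontal layer costs an extra $\varepsilon_1\gamma=\varepsilon_2\rho\gamma$. The last lateral layer was formed over a saddle lying $\varepsilon_2D(y)$ above the box. For $y<y^*$ the first saddle is the higher one, so it pays to increase $y$. For $y>y^*$ the second is higher, and its energy is $n^n+\varepsilon_2M_\theta(y)$. This leads to $\hat y$ and $\kappa$.

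When $\theta\to0$, all heights in $(n/2,y^*]$ give the same two-term expansion. Theorem 2.3 therefore needs exact energy comparisons in addition to asymptotic ones.

## 3 Model-dependent results

### 3.1 Further model-dependent definitions and notations

The *layer* $(i,m)$ of $X$ is $X^{i,m}=\pi_i(X\cap\{x_i=m\})$. It is *horizontal* if $i=1$ and *lateral* otherwise. The layers of a down-set decrease with $m$, and
$$E(X)=\mu(X^{i,1})+\varepsilon_i\sum_{m\ge1}E(X^{i,m}).\tag{3.1}$$
Two nested down-sets $X\subset X'$ are joined by an increasing path of down-sets $Y$. Every such $Y$ satisfies
$$E(Y)\le E(X')+\mu(X'\setminus X).\tag{3.2}$$

The Loomis–Whitney inequality [14] states that $\mu(X)^{m-1}\le\prod_i\mu(\pi_iX)$ in dimension $m$. Together with the arithmetic–geometric mean inequality, it gives, for $X\neq\emptyset$,
$$E(X)\ge z^{m-1}(m-z),\qquad z=\mu(X)^{1/m}.\tag{3.3}$$
We write $f(z)=z^{n-1}(n-z)$.

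The *size* of a horizontal layer $P$ is $\|P\|=\mu(P)^{1/n}$, so that $E(P)\ge f(\|P\|)$. The *size* of a lateral layer is $\|P\|=\mu(\pi_1P)^{1/(n-1)}$. For a nonempty lateral layer, the same two inequalities show that its other $n-1$ projections have total measure at least $(n-1)\mu(P)/\|P\|$. Hence
$$E(P)\ge\psi_u(\|P\|),\qquad u=\mu(P)/\mu(\pi_1P).\tag{3.4}$$
Here $u$ is at most the height of any box containing $P$. Changing one site changes a size by $O(h)$.

We use the case of the cube in [10, Theorem 1.1].

**Lemma 3.1** (Figalli, Maggi, Pratelli)**.** *Let $X\subset\mathbb R^m$, $m\ge2$, be a finite union of axis-parallel boxes, with volume $v$ and surface area $2m\,v^{(m-1)/m}(1+\zeta)$. Then some axis-parallel cube of volume $v$ differs from $X$ by a set of volume at most $C_mv\sqrt\zeta$.*

**Lemma 3.2.** *There is a map $A\mapsto A^*$ from subsets of $\Lambda$ to down-sets of $\Lambda$ that preserves cardinality and inclusion and satisfies $|\pi_iA^*|\le|\pi_iA|$ for all $i$. In particular, it sends optimal paths to optimal paths.*

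**Proof.** Let $C_i$ replace the intersection of $A$ with each line in direction $i$ by an initial segment of the same cardinality. This preserves cardinality, inclusion and $\pi_iA$.

For $j\ne i$, consider a plane spanned by directions $i$ and $j$. Its contribution to $|\pi_jA|$ is the cardinality of the union of the contents of its $i$-lines. After compression it is the largest of their cardinalities, which is no greater. If those contents decrease with $x_j$, so do their cardinalities. Hence $C_i$ preserves the property of being compressed in direction $j$. Take $A^*=C_1\cdots C_dA$. ∎

### 3.2 Reference path

The next lemma is proved in the Appendix, and the proposition after it in Subsection 5.1.

**Lemma 3.3.**

(i) *Let $B$ have height $y$ in a compact subset of $(n/2,n)$, lateral sides $n+o(1)$, and a base of negative energy. Then*
$$E(B)\ge n^n+\varepsilon_2\theta\varphi(y)-o(h).$$
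*There is such a base $R^*$ for which equality holds up to $o(h)$.*

(ii) *If an $n$-dimensional box $F$ has one side $y+o(1)$, with $y\in(n/2,n]$, and its other sides are $n+o(1)$, then $G(F)\le g(y)+o(1)$.*

**Proposition 3.4.** *There is $c>0$ such that, for small $h$, $\Lambda$ is the unique minimizer of $H$ and $V_A\le V^*:=(1-c)n^nN$ for all $A\ne\emptyset,\Lambda$.*

Let $(B,j)$ be admissible, with $B=B(l)$. Its *reference path* has three stages.

**Step a.** Fill the layers $(j,1),\dots,(j,l_j)$ of $B$ in turn, each along a path attaining $G(\pi_jB)$. By (3.1), while layer $m$ is being filled, $E$ is at most
$$E(B)+\varepsilon_j\big(G(\pi_jB)-(l_j-m+1)E(\pi_jB)\big).$$

**Step b.** Add horizontal layers equal to $\pi_1B$, each along a path attaining $G(\pi_1B)$, until $[L]\times\pi_1B$ is reached. While the $m$-th new layer is being filled, $E$ is at most
$$E(B)+\varepsilon_1\big(G(\pi_1B)+(m-1)E(\pi_1B)\big).$$

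**Step c.** The energy is now negative. Apply Proposition 3.4 repeatedly to reach $\Lambda$ while keeping $H<V^*$.

In Steps a and b we have $E\le K(B,j)$. The inequality is strict outside the last layer of Step a and the first layer of Step b.

**Corollary 3.5.** *For every admissible pair, $\bar\Gamma\le\max\{K(B,j),V^*/N\}$. Moreover, $\bar\Gamma\le n^n+\varepsilon_2\kappa(\theta)+o(h)$.*

**Proof.** The first bound follows from the reference path. For fixed $y\in(n/2,n)$, take $B=[\lfloor y/\varepsilon_1\rfloor]\times R^*$ and $j=2$. This pair is admissible because $E(\pi_2B)=\varphi(y)+o(1)$. Lemma 3.3 gives
$$K(B,2)\le n^n+\varepsilon_2\big(\theta\varphi(y)+\max\{D(y),\rho\gamma\}\big)+o(h).$$
Since $\theta$ is bounded, it remains to minimize over increasingly fine finite grids of values of $y$. ∎

### 3.3 Definition of the set $\mathcal B$ and exit from $\mathcal B$

Fix a small $\eta>0$. Set $\delta=\sqrt h$ and
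$$y_0=\tfrac12\big(\tfrac n2+y^*\big),\qquad y_-=y^*-\eta,\qquad y_+=\begin{cases}\frac12\big(n+\max\{y^*,n-1\}\big)&\text{if }\rho<1,\\[2pt] n-\eta/2&\text{if }\rho=1.\end{cases}$$
Then $n/2<y_0<y_-<y_+<n$ and $y_+>n-1$. Put $k_\pm=\lfloor y_\pm/\varepsilon_1\rfloor$. From now on, constants may depend on $y_0$ and $y_+$. For $\rho<1$ they are therefore independent of $\eta$.

For $l\in\{0,1,\dots\}^d$ with $l_1\le k_+$, define the *thresholds*
$$s_1=n-1,\qquad s_j=s\big(\max\{y_0,\varepsilon_1l_1\}\big)\quad(j\ge2).$$
Let $A\subset\{x_1\le k_+\}$ be a down-set. We call $l$ a *mark* of $A$ if, for every $i$,
$$\|A^{i,m}\|\ge s_i-\delta\ \text{ for }m\le l_i,\qquad \|A^{i,m}\|\le s_i+\delta\ \text{ for }m>l_i.$$
Thus $l_i$ counts the layers in direction $i$ that have nucleated. A layer $(i,m)$ is *balanced* if its size is within $\delta$ of $s_i$.

With the convention $1/0=\infty$, define
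$$\mathcal B=\Big\{l:\ l_1\le k_-\ \text{ or }\ \sum_{j\ge2}U_j/l_j\ge h\Big\}.$$
So $l\notin\mathcal B$ means that $l_1>k_-$ and the base of $B(l)$ has negative energy. Following the mark as it leaves $\mathcal B$ gives the main technical result.

**Theorem 3.6.**

(i) $\bar\Gamma\ge n^n+\varepsilon_2\kappa(\theta)-o(h)$.

(ii) *Assume the hypotheses of Theorem 2.3, and let $\omega$ be an optimal path of down-sets. Then there is an admissible pair $(B,j)$ with $K(B,j)=\bar\Gamma$ whose sides are within $\xi$ of $(\hat y(\theta),n,\dots,n)$. Moreover, some $A\in\omega$ satisfies $E(A)=\bar\Gamma$ and $\mu(A\triangle B)\le\xi$.*

### 3.4 Proof of Theorems 2.1–2.4

We use the following consequence of [15, Theorems 3.1, 4.1, 4.9, 4.15, 5.4]. Consider a Metropolis chain on a finite space, with a symmetric irreducible proposal kernel. Suppose it has a unique stable state and a unique metastable state, the latter with stability level $\Gamma$. Then the three limits in Theorem 2.1 hold. Moreover, the probability of reaching the stable state before a given gate is exponentially small in $\beta$.

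**Proof of Theorems 2.1 and 2.2.** Corollary 3.5 and Theorem 3.6(i) give (2.5). In particular, $\Gamma>V^*$. Proposition 3.4 gives $V_\emptyset\le\Gamma\le\max\{V_\emptyset,V^*\}$. Hence $V_\emptyset=\Gamma$, and $\emptyset$ is the only metastable state. ∎

**Proof of Theorem 2.3.** Take an optimal path, compress it, and apply Theorem 3.6(ii) with a small $\xi'$ in place of $\xi$. We obtain a box $B$ and a configuration $A$ on the original path with $E(A^*)=\bar\Gamma$ and $\mu(A^*\triangle B)\le\xi'$. Since $H(A^*)\le H(A)\le\Gamma$, we have $H(A)=\Gamma$.

Let $q_i=r_i(A)\prod_{k\ne i}\varepsilon_k$. Then
$$q_i\ge\mu(\pi_iA^*)\ge\mu(\pi_iB)-C\xi',\qquad \sum_iq_i=\bar\Gamma+\mu(A)\le\sum_i\mu(\pi_iB)+C\xi'.$$
Hence $|q_i-\mu(\pi_iB)|\le C\xi'$ for every $i$. Rescale the axes so that $B$ becomes the unit cube. The cells of $A$ then have total volume $1+O(\xi')$, and their union has surface area $2d+O(\xi')$. By Lemma 3.1, $\mu(A\triangle(x+Q^*))\le C\sqrt{\xi'}$ for some $x$. For small $\xi'$ this gives $A\in\mathcal P_\xi$. ∎

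**Proof of Theorem 2.4.** Since $\Gamma>V^*$, Corollary 3.5 gives $K\ge\bar\Gamma$ for every admissible pair. Theorem 3.6(ii), with a small $\xi'$ in place of $\xi$, gives a pair with equality and with $B$ close to $Q^*$.

The reference path of this pair is optimal. It can reach $\Gamma$ only during the last layer of Step a or the first layer of Step b. This proves items 1 and 2. It also shows that all configurations of energy $\Gamma$ on this path lie in $\mathcal P_\xi$, so every gate meets $\mathcal P_\xi$. ∎

## 4 Proof of the main Theorem 3.6

**Definitions and notations.** Let $l$ be a mark of $A$. The pair $(A,l)$ is *regular* if
$$E(A)\le\bar\Gamma,\qquad \big|\,\|A^{1,1}\|-n\big|\le2\delta,\qquad \varepsilon_1l_1\ge y_0.$$

A *marked path* is a sequence of down-sets with marks. Each step either changes at most one site and keeps the mark, or changes the mark by some $\pm e_i$ and keeps the configuration. A step of the second kind is a *move* along an edge $\{l,l+e_i\}$. At such a move the layer $(i,l_i+1)$ is balanced, because $s_i$ is the same for both marks.

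A *block* is a maximal run of consecutive moves along the same edge. Its time interval extends from just after the preceding move to just before the following move. A *crossing* is a block with an odd number of moves. The crossings, taken in order, form a nearest-neighbor walk from the first mark to the last.

For $e=\{l,l+e_i\}$ with $y=\varepsilon_1l_1\ge y_0$, let $\gamma_e=\gamma$ if $i=1$, and $\gamma_e=g(y)$ otherwise. The *approximate cost* and the *exact cost* of $e$ are
$$\mathcal C(e)=E(B(l))+\varepsilon_i\gamma_e,\qquad \mathcal C^*(e)=E(B(l))+\varepsilon_iG(\pi_iB(l)).$$

### 4.1 Main propositions

**Proposition 4.1.** *Let $(A_t)$ be an optimal path of down-sets, and let $\bar A_t=A_t\cap\{x_1\le k_+\}$. On a suitable time interval, $(\bar A_t)$ can be made into a marked path such that:*

(i) *every pair with $\varepsilon_1l_1\ge y_0$ is regular;*

(ii) *the first mark and all its neighbors belong to $\mathcal B$;*

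(iii) *the last mark is outside $\mathcal B$ and has $l_1=k_+$.*

The next two propositions concern this marked path and edges whose lower box has height at least $y_0$.

**Proposition 4.2.** *If the path moves along $e$, then $\mathcal C(e)\le\bar\Gamma+o(h)$.*

**Proposition 4.3.** *There is $c_0>0$ with the following property for small $h$. Consider a crossing of $e$ that is neither the first nor the last block, and suppose $\mathcal C(e)\ge\bar\Gamma-c_0h$. Then some configuration in its time interval has $E\ge\mathcal C^*(e)$.*

We also use Lemma 4.4 below: in a regular pair, the lateral sides of $B(l)$ are $n+o(1)$ and $\mu(A\triangle B(l))=o(1)$.

**Proof of Theorem 3.6(i).** Optimal paths of down-sets exist by Lemma 3.2. Take the marked path of Proposition 4.1, and consider the last crossing that leads from $\mathcal B$ to its complement. It goes from some $l$ to $l+e_i$. Call this edge $e$, and put $y=\varepsilon_1l_1$.

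*Case I: $i=1$.* Then $l_1=k_-$, and the base of $B:=B(l)$ has negative energy. Lemma 3.3 gives
$$\mathcal C(e)\ge n^n+\varepsilon_2\big(\theta\varphi(y)+\rho\gamma\big)-o(h),$$
and $\rho\gamma>D(y)$.

*Case II: $i\ge2$.* Then $l_1>k_-$, and the base of $B:=B(l+e_i)$ has negative energy. Since $E(B)=E(B(l))+\varepsilon_i(\varphi(y)+o(1))$, Lemma 3.3 gives
$$\mathcal C(e)\ge n^n+\varepsilon_2\theta\varphi(y)+\varepsilon_iD(y)-o(h),$$
and $\varepsilon_i\ge\varepsilon_2$.

In both cases, Proposition 4.2 yields
$$n^n+\varepsilon_2M_\theta(y)-o(h)\le\mathcal C(e)\le\bar\Gamma+o(h).\tag{4.1}$$
We have $y\ge y^*-2\eta$, and $M_\theta$ is uniformly Lipschitz on $(n/2,n]$. So $M_\theta(y)\ge\kappa(\theta)-C\eta$, with $C$ independent of $\eta$. Since $\eta$ is arbitrary, (i) follows. ∎

**Proof of Theorem 3.6(ii).** Keep the notation above, and let $j=2$ in Case I and $j=i$ in Case II. The pair $(B,j)$ is admissible. By (i) and Corollary 3.5,
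$$K(B,j)\ge\bar\Gamma.\tag{4.2}$$

By (4.1) and Corollary 3.5, $M_\theta(y)\le\kappa(\theta)+o(1)$. Hence $\max\{y,y^*\}$ minimizes $M_\theta$ on $[y^*,n]$ up to $C\eta+o(1)$. The minimizer is unique and $\theta$ ranges in the compact set $[0,\bar\theta]$. So $|y-\hat y(\theta)|$ is arbitrarily small once $\eta$, and then $h$, are small. In particular, $y$ is bounded away from $y_+$.

By Proposition 4.1(ii) and (iii), our crossing is neither the first nor the last block. Also $\mathcal C(e)\ge\bar\Gamma-C\eta h-o(h)$, so Proposition 4.3 applies for small $\eta$. Let $K_{\rm lat}$ and $K_{\rm ver}$ denote the first and second entries of the maximum in (2.2).

*Case I.* Here $K_{\rm ver}=\mathcal C^*(e)$. By Lemma 3.3(ii) and Proposition 4.2,
$$K_{\rm lat}\le E(B)+\varepsilon_2D(y_-)+o(h)=\mathcal C(e)-\varepsilon_2\big(\rho\gamma-D(y_-)\big)+o(h)<\bar\Gamma.$$
So (4.2) gives $K_{\rm ver}\ge\bar\Gamma$. By Proposition 4.3, the energy reaches at least $K_{\rm ver}$ during the crossing. It never exceeds $\bar\Gamma$. Hence $K(B,j)=\bar\Gamma$, and this value is attained during the crossing.

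*Case II.* Here $K_{\rm lat}=\mathcal C^*(e)$, so $K_{\rm lat}\le\bar\Gamma$ by Proposition 4.3. If $K_{\rm ver}<\bar\Gamma$, then (4.2) gives $K_{\rm lat}=\bar\Gamma$, and this value is attained during the crossing.

Suppose instead that $K_{\rm ver}\ge\bar\Gamma$. There is a next crossing, because $l_1<k_+$. Its edge $e'$ contains $l+e_i$ and has both ends outside $\mathcal B$. If $e'$ were lateral, Lemma 3.3 would give $\mathcal C(e')\ge n^n+\varepsilon_2\gamma-o(h)$. This contradicts Proposition 4.2 and Corollary 3.5, since
$$\kappa(\theta)\le\gamma-(1-\bar\theta)\,\varphi\big(\max\{y^*,n-1\}\big)<\gamma.$$
So $e'$ is vertical. Its lower box is either $B$ or $B$ without its top layer, and in both cases has energy at least $E(B)$. Therefore $\mathcal C^*(e')\ge K_{\rm ver}$.

By Lemma 3.3(ii), $\mathcal C(e')\ge\mathcal C^*(e')-o(h)\ge\bar\Gamma-o(h)$. This crossing is again neither the first nor the last block. Proposition 4.3 shows that $K_{\rm ver}=\bar\Gamma$ and that this value is attained during it.

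In all cases $K(B,j)=\bar\Gamma$, and some $\bar A_t$ has $E(\bar A_t)=\bar\Gamma$ and $\mu(\bar A_t\triangle B)=o(1)$. The mark of $\bar A_t$ has first coordinate below $k_+$. So the horizontal layers of $A_t$ above $k_+$ have size at most $n-1+\delta$, and they have positive energy unless they are empty. Since $E(A_t)\le\bar\Gamma$, (3.1) forces $A_t=\bar A_t$. ∎

### 4.2 Useful lemmas

These lemmas are proved in Subsection 4.5.

**Lemma 4.4.** *Let $(A,l)$ be regular, $B=B(l)$ and $T=\pi_1A$. Then the lateral sides of $B$ are $n+o(1)$, and*
$$\mu(T\triangle\pi_1B)=o(1),\qquad \mu(A\triangle B)=o(1).$$
*If the sides of a box $B'$ differ from those of $B$ by $o(1)$, and $\varepsilon_im\ge1/2$, then*
$$\|A^{i,m}\cap\pi_iB'\|=\|A^{i,m}\|-o(1).\tag{4.3}$$

**Lemma 4.5.** *Let $Z$ be an $m$-dimensional box with sides $1/a_i$, let $Y\subset Z$, and let $0<\alpha<1$. Suppose that one of the following holds:*

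(i) $\sum_ia_i\le\alpha$;

(ii) *any $m-1$ of the $a_i$ have sum at most $\alpha$, and $|Y|\ge\sqrt\alpha\,|Z|$.*

*Then $E(Y)-E(Z)\ge(1-\sqrt\alpha)\,\mu(Z\setminus Y)$.*

**Lemma 4.6.** *There are $c_0,c_1>0$ such that the following holds for small $h$ and every regular pair $(A,l)$.*

(i) *If $B^+$ is $B(l)$ or $B(l+e_i)$, then $E(A)\ge E(A\cap B^+)$. The difference is at least $2c_0h$ if a layer lying beyond $B^+$ is balanced.*

(ii) *If $B^-$ is $B(l)$ or $B(l-e_i)$, then $E(A\cap B^-)\ge E(B^-)+c_1\mu(B^-\setminus A)$. The last term is at least $2c_0h$ if a layer passing through $B^-$ is balanced.*

**Lemma 4.7.** *Let $F$ be an $n$-dimensional box with sides at most $d$. Every down-set $P\subset F$ is joined to $\emptyset$ or to $F$ by a path of down-sets of $F$ on which $E\le E(P)+O(h)$.*

### 4.3 Proof of Proposition 4.1

**The time interval.** Let $t_1+1$ be the first time at which $A_t$ has a horizontal layer $S$ above level $k_+$ with $E(S)<0$. This time exists because the path ends at $\Lambda$. By (3.1), $E(\bar A_t)\le\bar\Gamma$ for $t\le t_1$. Also
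$$\bar A_{t_1}=\bar A_{t_1+1}\supset[k_+]\times S,$$
and $\|S\|>n$ by (3.3).

Put $z_t=\|\bar A_t^{1,1}\|$. If $z_t\in[n+\delta,n+2\delta]$, then (3.1), (3.3) and Corollary 3.5 give
$$E(\bar A_t)\ge z_t^n+y_+f(z_t)=n^n+n^{n-1}(n-y_+)(z_t-n)+O(h)>\bar\Gamma.$$
Since $z_t$ changes by $O(h)$ per step, $z_t<n+\delta$ for all $t\le t_1$. Let $t_0$ be the last time before $t_1$ with $z_t\le n-\delta$. On $[t_0,t_1]$ we have $|z_t-n|\le2\delta$, which gives (i).

**The marks.** Define the *canonical mark* of a configuration as follows. First let $l_1$ count the horizontal layers of size greater than $n-1$. Then let $l_j$ count the layers in direction $j$ of size greater than $s_j$.

For two consecutive configurations, the values of $l_1$ differ by at most one. Their thresholds and their layer sizes therefore differ by $O(h)$, which is $o(\delta)$. Hence any vector lying coordinatewise between the two canonical marks is a mark of both configurations. We pass from one canonical mark to the next by unit moves.

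**The first mark.** Let $(A,l)$ be the first pair, and suppose that $l$ or one of its neighbors is outside $\mathcal B$. Then $l_1\ge k_-$, so the pair is regular. Lemmas 4.4 and 3.3, together with (3.3), give
$$E(B(l))\ge n^n-O(h),\qquad \mu(\pi_1B(l))\ge n^n-O(h).$$
Since $\mu(\pi_1A)\le(n-\delta)^n$, we have $\mu(B(l)\setminus A)\ge c\delta$. Lemma 4.6 then gives $E(A)\ge n^n+c\delta-O(h)>\bar\Gamma$, a contradiction.

**The last mark.** At time $t_1$ the canonical mark has $l_1=k_+$, so all thresholds equal $n-1$. Let $R=\pi_1B(l)$.

Cut $S$ down to $S\cap R$, one direction at a time. Each piece removed is an $(n-1)$-dimensional layer of measure at most $(n-1)^{n-1}$, so it has nonnegative energy by (3.3). By (3.1), $E(S\cap R)\le E(S)<0$.

We have $S\subset\pi_1\bar A_{t_1}$ and $\mu(S)>n^n$. Lemma 4.4 therefore gives $\mu(R\setminus S)=o(1)$. Lemma 4.5(ii), with $\alpha=1-1/(2n)$, gives $E(R)\le E(S\cap R)<0$. Thus $l\notin\mathcal B$. ∎

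### 4.4 Proof of Propositions 4.2 and 4.3

Let $e=\{l,l+e_i\}$ and $F=\pi_iB(l)$. For a configuration $A$ whose mark is an end of $e$, put $P=A^{i,l_i+1}\cap F$. Lemma 4.6 and (3.1) give the exact inequality
$$E(A)\ge E(B(l))+\varepsilon_iE(P).\tag{4.4}$$
We may add $2c_0h$ to the right side if a layer other than $(i,l_i+1)$ is balanced. By (3.3) and (3.4), every down-set $P'\subset F$ satisfies
$$E(P')\ge\gamma_e-C\,\big|\,\|P'\|-s_i\big|.\tag{4.5}$$

At a move along $e$, (4.3) gives $\|P\|=s_i+o(1)$. Hence $E(P)\ge\gamma_e-o(1)$, and (4.4) proves Proposition 4.2.

Now consider a crossing as in Proposition 4.3. During its time interval, the sets $P$ form a path of down-sets of $F$. Each end of the interval is adjacent to a move along another edge, so another layer is balanced there. At both ends, therefore,
$$E(B(l))+\varepsilon_iE(P)+2c_0h\le\bar\Gamma\le\mathcal C(e)+c_0h.$$
Thus $E(P)\le\gamma_e-c_2$ at both ends, where $c_2=c_0U_d$.

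By Lemma 4.7, each of these two sets is joined to $\emptyset$ or $F$ by a path on which $E\le\gamma_e-c_2/2$. By (4.5), sizes along these paths stay at a fixed positive distance from $s_i$. Sizes change by $O(h)$ per step, so each path stays on one side of $s_i$.

The number of moves in the block is odd. So at one end the mark is $l$, and there $\|P\|\le s_i+\delta$. At the other end the mark is $l+e_i$, and there $\|P\|\ge s_i-o(1)$ by (4.3). Since $0<s_i<\|F\|$, the former set is joined to $\emptyset$ and the latter to $F$.

Concatenating the three paths gives a path of down-sets from $\emptyset$ to $F$. Its maximal energy is at least $G(F)$. This maximum lies in the middle part, because that part reaches $\gamma_e-o(1)$. Now (4.4) proves Proposition 4.3. ∎

### 4.5 Proof of the lemmas

**Proof of Lemma 4.4.** Let $S_m=A^{1,m}$ and $z_m=\|S_m\|$, so that $S_1=T$. Since $z_m\le n+2\delta$, we have $E(S_m)\ge f(z_m)\ge-C\delta$. By (3.1) and Corollary 3.5, $\varepsilon_1\sum_mE(S_m)\le C\delta$. At most $k_+$ layers are nonempty, so
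$$\varepsilon_1\sum_m|E(S_m)|\le C\delta.$$

For $m>l_1$ we have $z_m\le n-1+\delta$, and hence $\mu(S_m)\le CE(S_m)$. For $m\le l_1$ we have $z_m\ge n-1-\delta$, and hence $\mu(T\setminus S_m)\le C(|E(S_m)|+\delta)$. Summing gives
$$\mu\big(A\triangle([l_1]\times T)\big)\le C\delta.$$

Some $m\le l_1$ has $|E(S_m)|\le C\delta$, and then $z_m=n+O(\delta)$. By Lemma 3.1, the rescaled $S_m$ is within volume $o(1)$ of a translate of $[0,n]^n$. Since $S_m$ is a down-set, the translation vector is $o(1)$. So the rescaled $T$ is also within $o(1)$ of $[0,n]^n$.

For $j\ge2$ we have $\|A^{j,m}\|^{n-1}=\mu(T^{j,m})$. As a function of $\varepsilon_jm$, this is nonincreasing and within $o(1)$ in $L^1$ of $n^{n-1}\mathbf 1_{[0,n]}$. The thresholds lie in $[n-1,s(y_0)]\subset(0,n)$, so $\varepsilon_jl_j=n+o(1)$. This proves the first assertions.

Finally, a horizontal layer has measure at most $\mu(T\setminus\pi_1B')=o(1)$ outside $\pi_1B'$. For $j\ge2$, let $Y$ be the part of $T^{j,m}$ outside $\pi_j\pi_1B'$. Then $Y\times[m]\subset T\setminus\pi_1B'$, so $\varepsilon_jm\,\mu(Y)=o(1)$. This proves (4.3). ∎

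**Proof of Lemma 4.5.** Let $p=|Y|/|Z|$ and $p_i=|\pi_iY|/|\pi_iZ|$. Then $p\le p_i\le1$, and
$$\frac{E(Y)-E(Z)}{\mu(Z)}=(1-p)-\sum_ia_i(1-p_i).$$
This settles (i). For (ii), each $\log(1/p_i)$ is at most $\log(1/p)$. By Loomis–Whitney, their sum is at most $(m-1)\log(1/p)$. Hence
$$\sum_ia_i(1-p_i)\le\sum_ia_i\log\frac1{p_i}\le\alpha\log\frac1p\le\alpha\,\frac{1-p}{p}\le\sqrt\alpha\,(1-p).\qquad∎$$

**Proof of Lemma 4.6.** (i) First remove the horizontal layers above $B^+$. Each has size at most $n-1+\delta$, and hence nonnegative energy. A balanced one has energy at least $\gamma-o(1)$. This operation does not change the sizes of the lateral layers.

Next remove the lateral layers beyond $B^+$, one direction at a time. Start with the direction of the balanced layer, if there is one. Each removed layer $P$ has size $\sigma\le n$ and height at most $y_++\varepsilon_1$. By (3.4),
$$E(P)\ge\sigma^{n-1}(1-u/n)\ge c\,\sigma^{n-1}.$$
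A balanced layer has $\sigma\ge n-1-\delta$. Both claims now follow from (3.1).

(ii) Write $B^-=B(l^-)$ and $y=\varepsilon_1l_1$. By Lemma 4.4, we can choose $\zeta=o(1)$ with $\zeta^d\mu(B^-)>\mu(B^-\setminus A)$. Put $l_i^\circ=\lceil(1-\zeta)l_i^-\rceil$. Then $B(l^\circ)\subset A$, since otherwise $A$ would miss all of $\prod_i[l_i^\circ,l_i^-]$.

For $x\in B^-\setminus B(l^\circ)$, let $I=\{i:x_i>l_i^\circ\}$. Group these points into *fibers* by fixing $I$ and the coordinates in $I$. Each fiber is a copy of $Z_I=\prod_{i\notin I}[l_i^\circ]$, and $A$ traces a down-set $Y$ on it.

The energy of a down-set is the sum, over its sites $x$, of
$$\Big(\prod_i\varepsilon_i\Big)\Big(\sum_{i:\,x_i=1}\varepsilon_i^{-1}-1\Big).$$
On a fiber, all coordinates in $I$ exceed 1. Therefore
$$E(A\cap B^-)-E(B^-)=\sum_{\text{fibers}}\Big(\prod_{i\in I}\varepsilon_i\Big)\big(E(Y)-E(Z_I)\big).$$
It suffices to show that $E(Y)-E(Z_I)\ge c_1\mu(Z_I\setminus Y)$ on each fiber.

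Since $y_0>n/2$, we can fix $\alpha$ with $1/y_0+(n-2)/n<\alpha<1$. For small $h$, any $n-1$ of the reciprocal sides of $B(l^\circ)$ have sum at most $\alpha$. Lemma 4.5(i) handles the fibers with $|I|\ge2$. Lemma 4.5(ii) handles those with $|I|=1$ and $|Y|\ge\sqrt\alpha|Z_I|$.

There remains the case $I=\{i\}$ with $|Y|<\sqrt\alpha|Z_I|$. We show that then $E(Y)-E(Z_I)\ge c$. By (4.3), $\|Y\|\ge s_i-o(1)$.

- If $i=1$, then $\|Y\|$ is bounded away from $0$ and $n$. So $E(Y)\ge f(\|Y\|)\ge c$, while $E(Z_I)=o(1)$.
- If $i\ge2$, then $E(Z_I)=\varphi(y)+o(1)$, and $E(Y)\ge\psi_u(\sigma)$ with $\sigma=\|Y\|$. The triple $(y,u,\sigma)$ is within $o(1)$ of the compact set
$$\big\{y_0\le y\le y_+,\ \ 0\le u\le y,\ \ s(y)\le\sigma\le n,\ \ u\sigma^{n-1}\le\sqrt\alpha\,y\,n^{n-1}\big\}.$$
On this set, $\psi_u(\sigma)\ge\psi_y(\sigma)\ge\varphi(y)$. Equality throughout would require $\sigma=n$ and $u=y$, which is excluded. So $\psi_u(\sigma)-\varphi(y)$ has a positive minimum there.

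Finally, a balanced layer has size at most $s(y_0)+\delta$, which is bounded away from $n$. It therefore misses a fixed fraction of its section of $B^-$, and so $\mu(B^-\setminus A)\ge ch$. ∎

**Proof of Lemma 4.7.** Fix a direction $i$ and view $P$ as the list of its layers in $F$, including the empty ones. Let $S$ be a layer of least energy. Replace a different layer $S'$ by $S$, and sort the list by inclusion. The result is a down-set.

Neither the measure of the largest layer nor the sum of the layer energies has increased. By (3.1), $E$ has not increased. Since $S$ and $S'$ are nested, the old and new sets are nested, and they differ by measure $O(h)$. By (3.2), they are joined by a path on which $E\le E(P)+O(h)$.

Repeat until all layers equal $S$. The set is then a union of full lines of $F$ in direction $i$. Treat the other directions in turn, noting that this property is preserved. The final set is a union of full lines in every direction, so it is $\emptyset$ or $F$. ∎

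## 5 Reduction

### 5.1 Recurrence property

In this subsection boxes may be translated. If $Y$ is a subset of a box $Q$ with side lengths $l_i$, then $r_i(Y)\ge|Y|/l_i$. Hence
$$H(Y)\ge\frac{|Y|}{|Q|}H(Q).\tag{5.1}$$
We also use submodularity, $H(A\cup X)+H(A\cap X)\le H(A)+H(X)$, which can be checked bond by bond.

**Proof of Proposition 3.4.** Since $H(\Lambda)<0$, (5.1) shows that $\Lambda$ is the unique minimizer. Let $A\ne\emptyset,\Lambda$ and pick $x\in A$. Put $Z_r=x+\{-r,\dots,r\}^d$ and $v_r=|A\cap Z_r|$. Fix a small constant $\zeta>0$.

*Case 1: $H(A\setminus Z_r)<H(A)$ for some $r\le\zeta/h$.* Empty $Z_r$ in lexicographic order. For each initial segment $X$,
$$H(A\setminus X)-H(A)\le\sum_iU_ir_i(X)+h|X|\le C\zeta^nh^{-n}.$$
For small $\zeta$ this gives $V_A\le n^nN/2$.

*Case 2: there is no such $r$.* Each site outside $Z_r$ has at most one neighbor in $Z_r$. So for $r\le\zeta/h$,
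$$U_1(v_{r+1}-v_r)\ge H(A\cap Z_r)\ge dU_d\,v_r^{n/d}-hv_r\ge U_d\,v_r^{n/d}.$$
Since $v_0=1$, induction gives $v_r\ge cr^d$. Thus $\mu(A\cap Z_r)\ge c$ for $r=\lfloor\zeta/h\rfloor$.

Call a *window* any translate of $\prod_i[\lceil(d+1)/\varepsilon_i\rceil]$ contained in $\Lambda$. Windows have negative energy, and some window $Z$ has $\mu(A\cap Z)\ge c$. We may assume $Z\not\subset A$. Indeed, since $A\ne\Lambda$, a full window can be slid by unit steps until it first fails to be full, and it is then almost full.

By a covering argument, $Z$ contains a box $Q_0$ with sides $1+O(h)$ and $\mu(A\cap Q_0)\ge c$. Choose an increasing sequence of boxes from a single site, through $Q_0$, to $Z$. Add one layer at a time, and keep all sides equal up to $O(h)$. Fill each layer in lexicographic order.

Let $X$ be a set on this path, and let $Q$ be the first box of the sequence containing it. Then $H(X)\le H(Q)+O(hN)$. Submodularity and (5.1) give
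$$\frac{H(A\cup X)-H(A)}N\le E(Q)\Big(1-\frac{|A\cap X|}{|Q|}\Big)+O(h).$$
If $Q$ has sides $z+O(h)$, then $E(Q)=z^n(d-z)+O(h)\le n^n+O(h)$. Until $Q_0$ is completed, $E(Q)\le n+O(h)$, and $n<n^n$. Afterwards, $|A\cap X|/|Q|\ge c$. So the right side is always at most $(1-c)n^n$.

At the end of the path,
$$H(A\cup Z)-H(A)\le H(Z)\big(1-|A\cap Z|/|Z|\big)<0.$$
Hence $V_A\le(1-c)n^nN$. ∎

### 5.2 Proof of Theorem 2.5

Let $U=\sum_iU_i$. Changing one site changes either energy by at most $2U$.

Intersecting a Kawasaki path with $\Lambda$ does not increase its energies, and consecutive terms then differ in at most two sites. Hence $\Gamma\le\Gamma^K+2U$.

Conversely, consider a Glauber step $A\to A\cup\{x\}$. Let $p_0=x$, and let $p_1,\dots,p_k$ be the particles of $A$ on the vertical half-line above $x$, in increasing order. Slide the particle at $p_1$ to $p_0$, then the one at $p_2$ to $p_1$, and so on. Finally, create a particle where the half-line meets $\Lambda^+\setminus\Lambda$, and slide it to $p_k$.

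Every intermediate configuration differs from $A\cup\{x\}$ in at most three sites. Removals are obtained by reversing time. So every Glauber path can be followed by Kawasaki moves at an extra cost of at most $6U$. In particular, $\Gamma^K\le\Gamma+6U$. Since $d\ge3$, this error is absorbed in the remainder of (2.5).

A configuration with a particle outside $\Lambda$ has stability level zero. Any other configuration, except $\emptyset$ and $\Lambda$, has stability level at most $V^*+6U$, which is less than $\Gamma^K$ for small $h$. The proof of Theorem 2.1 now applies unchanged. ∎

## A Appendix

Let $R$ be a base with sides $y_j=n+t_j$, $j\ge2$. Put $a=\sum_jt_j$ and $q=\sum_jt_j^2$. The quantity minimized in (2.4) is $a/\varepsilon_2$. The identity
$$\sum_j\frac1{y_j}-1=\frac1{n^2}\Big(\sum_j\frac{t_j^2}{y_j}-a\Big)$$
shows that the constraint in (2.4), namely $E(R)<0$, is equivalent to
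$$\sum_jt_j^2/y_j<a.\tag{A.1}$$
Thus $\theta>0$. The choice $l_j=\lfloor n/\varepsilon_j\rfloor+1$ shows that $\theta$ is bounded.

**The irrational case.** The group generated by the numbers $U_2/U_j$, $j\ge2$, is dense in $\mathbb R$. Given $\zeta>0$, we can therefore change the above choice by an integer vector, bounded independently of $h$, so that $a/\varepsilon_2\in[\zeta,2\zeta]$. Then $q=O(h^2)$, and (A.1) holds for small $h$. Hence $\theta\to0$. By (A.1), any minimizer $R^*$ has $q=o(h)$.

**The rational case.** The values of $a/\varepsilon_2$ on integer vectors are the numbers $(k-x)/p$, $k\in\mathbb Z$. The vectors giving one value form a coset of a fixed lattice of rank $n-1$. So each bounded value is attained by a vector with $q=O(h^2)$. That vector satisfies (A.1) as soon as $a/\varepsilon_2\ge Ch$. This proves the statements made after (2.4).

Now compare a minimizer with such a vector having the same $a$. Whichever has the smaller left side in (A.1) is a minimizer $R^*$ with $q=O(h^2)$.

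**Proof of Lemma 3.3.** (i) Here $t_j=o(1)$, and $q=O(a)$ by (A.1). Taylor expansion gives
$$\mu(R)=n^n+n^{n-1}a-\tfrac12n^{n-2}q+o(a),\qquad E(R)=-n^{n-2}a+n^{n-3}q+o(a).$$
By (3.1),
$$E(B)=\mu(R)+yE(R)=n^n+\varphi(y)\,a+n^{n-3}\big(y-\tfrac n2\big)q+o(a).$$
The lower bound follows from $y>n/2$, $\varphi(y)\ge c$ and $a\ge\varepsilon_2\theta$. For $R^*$ we have $a=\varepsilon_2\theta$ and $q=o(h)$, which gives equality up to $o(h)$.

(ii) Grow a box inside $F$ one layer at a time, with sides $(u,\sigma,\dots,\sigma)+o(1)$. Let $(u,\sigma)$ follow the broken line
$$(0,0)\to(0,n-1)\to(y,n-1)\to(y,n),$$
where a side $0$ means a thickness of one site. The energy is $\psi_u(\sigma)+o(1)$. This is at most $\gamma+o(1)$ on the first two segments, and at most $g(y)+o(1)$ on the third. By (3.2), interpolating between consecutive boxes adds $O(h)$. ∎
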